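\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zero}{{\bar 0}}
\newcommand{\uno}{{\bar 1}}
\DeclareMathOperator{\Lie}{Lie}
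\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}

\begin{document}

\begin{center}
{\Large\bf THE ISOMORPHISM THEOREM FOR\\[5pt]
ALGEBRAIC SUPERGROUPS OF CARTAN TYPE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify, over an arbitrary commutative ring, the smooth connected affine supergroups whose Lie superalgebra is a form of $W(n)$, $S(n)$ or $\tS(n)$. Such a supergroup is determined by its Lie superalgebra and a numerical invariant, its degree. When the degrees agree, every isomorphism of Lie superalgebras lifts uniquely. For $H(n)$ with $n\ge5$ the same theorem holds if and only if the ring has no $2$-torsion. We also find the exact condition for $H(4)$, which in odd characteristic is the Lie superalgebra of infinitely many supergroups with one and the same even subgroup.
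\end{abstract}

\section{Introduction}

Over any commutative ring a split reductive group scheme is determined by its root datum, and every root datum occurs. These are the isomorphism and existence theorems of Chevalley and Demazure \cite{sga}. One would like the same pair of theorems for the simple Lie superalgebras in Kac's list \cite{ka}, which consists of those of classical type and of the four Cartan series $W$, $S$, $\tS$, $H$.

\smallskip

For the Cartan series existence is due to Gavarini \cite{ga1}, who extended the method of \cite{fg} and constructed the supergroups over $\Z$. The uniqueness theorem of \cite{ga1} was withdrawn in \cite{ga2} and replaced by two weaker statements. Both concern globally split supergroups with a split maximal torus. The first assumes that the even subgroups are already known to be isomorphic, and the second assumes that the base is a field of characteristic zero. To our knowledge these have not been improved. The recent study of almost-simple supergroups by Bouarroudj and Zubkov \cite{bz} leaves aside both the Cartan series and the general uniqueness question. Zubkov's classification of the supergroups with even part $\GL_2$ \cite{zu} meets our subject in the case $W(2)\cong\mathfrak{sl}(2|1)$, for which it exhibits an infinite family.

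\smallskip

Here we determine exactly the rings over which the isomorphism theorem holds. Let $\bG$ be a smooth connected supergroup over a commutative ring $k$, whose Lie superalgebra is a form of a Cartan type Lie superalgebra $\fg$. We assume nothing about the even subgroup $\bG_{ev}$ beyond smoothness and connectedness, nor about tori or global splittings. The theorem says that the kernel of the action of $\bG_{ev}$ on $\Lie(\bG)$ is finite \'etale, and that its order $d$ together with $\Lie(\bG)$ determines $\bG$ up to unique isomorphism. Its range of validity is as follows, $d$ being always invertible in $k$.
\begin{center}
\begin{tabular}{l|l|l}
$\fg$ & the theorem holds over & values of $d$\\ \hline
$W(n)$, $n\ge2$ & every ring & $1,2,3,\dots$\\
$S(n)$, $n\ge 3$ & every ring & $1$\\
$\tS(n)$, $n\ge4$ even & every ring & $1$\\
$H(n)$, $n\ge5$ & exactly the rings without $2$-torsion & $1,2$\\
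$H(4)$, split form & exactly the rings without $2$-torsion and & $1,2$\\
 & \quad without a direct factor of prime characteristic &
\end{tabular}
\end{center}
The precise statements are Theorems \ref{main}, \ref{sharp} and \ref{H4}. Two consequences concern \cite{ga2}. In type $W$ the supergroups with $d>1$ must be added to the list given there, even over $\mathbb C$; for $n=2$ and $d$ odd they are those of \cite{zu}. Moreover, $H(4)$ in odd characteristic must be excluded from the first uniqueness statement. Over the rings excluded in the table we prove that the theorem fails, but we classify the additional supergroups only for $H(4)$ over algebraically closed fields of odd characteristic.

\smallskip

In characteristic $p$ there are two obstacles. An action of a group is not determined by its differential, and the unipotent radical of $\bG_{ev}$ has many connected \'etale coverings. The first obstacle produces the exceptions for $H(4)$, and the second produces exceptions for $H(n)$ in characteristic $2$.

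\smallskip

The paper is arranged as follows. Section 2 reduces the problem to Harish-Chandra pairs, by the results of \cite{ga3} and \cite{ms}. In Section 3 we construct the standard supergroups and compute the automorphism group scheme of $\fg$ over $\Z$ (over $\Z[1/2]$ in type $H$). In characteristic zero this group was found by Serganova \cite{se} and by Grantcharov and Pianzola \cite{gp}. In Section 4 we show that $\bG_{ev}$ is an \'etale covering of a standard group, classify these coverings, and deduce the isomorphism theorem and the list of twisted forms. Section 5 gives the counterexamples over rings with $2$-torsion, and Section 6 treats $H(4)$.

\section{Preliminaries}

Throughout, $k$ is a commutative ring. Lie superalgebras carry a $2$-operation $z\mapsto z^{\langle2\rangle}$ on their odd part, as in \cite{ga1}, and morphisms preserve it and the parity.

\subsection{Supergroups and Harish-Chandra pairs}

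By a \emph{smooth connected group} we mean a smooth affine $k$-group scheme with geometrically connected fibres. An affine algebraic supergroup $\bG$ is \emph{smooth connected} if $\bG_{ev}$ is, and the cotangent module of $\bG$ at the identity is finitely generated projective. The last condition is the usual one ensuring that the functor $\Lie(\bG)$ comes from a Lie superalgebra.

\begin{definition}
Let $\ff$ be a Lie superalgebra which is finitely generated projective over $k$. An \emph{integration} of $\ff$ is a smooth connected group $G$, with an identification $\Lie(G)=\ff_\zero$ and a homomorphism $\rho\colon G\to\Aut(\ff)$ which induces the adjoint action on $\ff_\zero$ and has differential $\ad$. An isomorphism of integrations of $\ff$ is a group isomorphism compatible with these data.
\end{definition}

\begin{theorem}[Gavarini, Masuoka--Shibata]\label{HC}
The functor $\bG\mapsto(\bG_{ev},\Lie(\bG))$ is an equivalence from smooth connected supergroups to pairs formed by a Lie superalgebra as above and an integration of it.
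\end{theorem}

For globally split supergroups with $\Lie(\bG)_\uno$ free, the equivalence is \cite[Theorem 4.3.14]{ga3} or \cite[Theorem 5.4]{ms}. By \cite[\S5.2]{ms} the global splitting is automatic when $\bG_{ev}$ is flat. The projective case follows by gluing in the Zariski topology of $\Spec k$.

\subsection{Smooth group schemes}

We use the following standard facts.
\begin{itemize}
\item[(F1)] A morphism of finitely presented $k$-schemes with flat source, which is flat at a point of a fibre, is flat in a neighbourhood of that point \cite[11.3.1, 11.3.10]{ega}. In particular, a homomorphism of smooth connected groups which is bijective on Lie algebras is \'etale and surjective.
\item[(F2)] The identity components of the fibres of a smooth group scheme $P$ form an open subgroup $P^0$ \cite[VI$_{\rm B}$, 3.10]{sga}.
\item[(F3)] If $P$ is smooth and affine, the homomorphisms $\Gm^r\to P$ form a smooth $k$-scheme \cite[XI, 4.2]{sga}.
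\item[(F4)] Let $L$ be connected reductive over an algebraically closed field, with maximal torus $T$. The \'etale isogenies $L'\to L$ with $L'$ connected correspond to the sublattices of $X_*(T)$ which contain the coroots and have finite index prime to the characteristic. The preimage of $T$ is a maximal torus of $L'$ \cite[XXII, XXIII, XXV]{sga}.
\end{itemize}

\begin{lemma}\label{perfect}
Let $G$ be a smooth connected group whose geometric fibres are perfect. Then every homomorphism $\chi$ from $G$ to a commutative group scheme is trivial.
\end{lemma}

\begin{proof}
Let $s\in\Spec k$. For large $m$ the product of $m$ commutators, $c\colon G^{2m}\to G$, is dominant on the fibre at $s$, hence flat at some point of that fibre. By (F1) an open subset of $G^{2m}$ is mapped by $c$, faithfully flatly, onto an open subset of $G$ meeting $G_s$. On the latter $\chi$ is trivial, because $\chi\circ c$ is. So $\chi$ is trivial on an open set $\Omega$ which meets every fibre. The multiplication $\Omega\times\Omega\to G$ is faithfully flat, and the claim follows.
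\end{proof}

\subsection{Lie superalgebras of Cartan type}

Let $V=\Z^n$ have basis $\xi_1,\dots,\xi_n$ and exterior algebra $\Lambda=\bigoplus_m\Lambda^m$. Write $\xi^I$ for the monomials, $\theta=\xi_1\cdots\xi_n$, and $E_{ab}=\xi_a\partial_b$. We work with the following Lie superalgebras over $\Z$. Up to signs, and to a rescaling of $\xi_n$ for $H(2r+1)$, they are spanned by the Chevalley bases of \cite[\S3.1]{ga1}.

\smallskip\noindent
\emph{Type $W$} ($n\ge2$). $W(n)=\bigoplus_{j=-1}^{n-1}W_j$ consists of the superderivations of $\Lambda$, with $W_j=\bigoplus_a\Lambda^{j+1}\partial_a$. We set $L=\GL_n$.

\smallskip\noindent
\emph{Type $S$} ($n\ge3$). $S(n)=\bigoplus_{j=-1}^{n-2}S_j$ is the kernel of $\dv\colon\sum P_a\partial_a\mapsto\sum\partial_aP_a$. Since $\dv\colon W_j\to\Lambda^j$ is onto for $j<n$, this kernel commutes with base change. It is spanned by the elements
\begin{equation}\label{Sbasis}
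\xi^I\partial_i\quad(i\notin I),\qquad
\xi^J(E_{aa}-E_{bb})=[E_{ab},\,\xi^J\xi_b\partial_a]\quad(a\ne b,\ a,b\notin J),
\end{equation}
and it has a basis made of such elements. We set $L=\SL_n$.

\smallskip\noindent
\emph{Type $\tS$} ($n\ge4$ even). $\tS(n)\subset W(n)$ is spanned by the $S_j$ with $j\ge0$ and by the $(1-\theta)\partial_i$. Again $L=\SL_n$.

\smallskip\noindent
\emph{Type $H$} ($n\ge4$, $r=\lfloor n/2\rfloor$). Give $V$ the quadratic form $q=\sum_{i\le r}x_ix_{r+i}$, with the extra term $x_n^2$ if $n$ is odd, and let $B$ be its polar form. Put $\partial^a=\sum_bB(\xi_a,\xi_b)\partial_b$ and
\[
D_f=(-1)^{|f|+1}\textstyle\sum_a(\partial_af)\,\partial^a,\qquad\{f,g\}=D_f(g).
\]
This Poisson bracket takes values in $\Lambda^{<n}$, and $H(n)=\Lambda^{<n}/\Lambda^0$, with $\Lambda^{j+2}$ in degree $j$. We embed $H(n)$ in $W(n)$ by $f\mapsto D_f$. If $D_f\equiv0$ modulo a prime, then $f$ is congruent to a combination of $1$ and $\xi_n$. Hence the components of degree $j\ge0$ are direct summands of the $W_j$. We set $L=\SO(q)$, the smooth split special orthogonal group.

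\smallskip
From now on $\fg$ is one of these, $\fg_j$ is its component in $W_j$ for $j\ge0$, and
\[
\fq=\textstyle\bigoplus_{j\ge0}\fg_j,\qquad \fu=\bigoplus_{j\ge2\text{ even}}\fg_j,\qquad \fg_\zero=\fg_0\oplus\fu,\qquad \fg_0=\Lie(L).
\]
Let $k_0=\Z[1/2]$ in type $H$ and $k_0=\Z$ otherwise. Let $y_i=(1-\theta)\partial_i$ in type $\tS$ and $y_i=\partial_i$ otherwise. For every $k_0$-algebra $R$ we have $\fg_R=\fq_R\oplus\bigoplus_iRy_i\subset W(n)_R$. The ideal $\fu$ acts trivially on $\fg/\fq\cong V^*$. Over any field which is a $k_0$-algebra, $V^*$ is a faithful and absolutely simple $\fg_0$-module.

In type $H$, over an algebraically closed field of characteristic $\ne2$, we shall also use a $B$-orthonormal basis $e_1,\dots,e_n$ of $V$ and its monomials $e_I$. For $a\in I$ and $b\notin I$ one has $e_I=\pm\{e_ae_b,\,e_{(I\setminus a)\cup b}\}$. Therefore, over such a field,
\begin{equation}\label{coinv}
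\{\Lambda^2,\Lambda^m\}=\Lambda^m\qquad(0<m<n).
\end{equation}

\begin{lemma}\label{prolong}
Let $\fg$ be of type $S$, $\tS$ or $H$, and let $R$ be a $k_0$-algebra. Let $X\in W_j\otimes R$, $j\ge1$, satisfy $[\partial_i,X]\in\fg_{j-1}\otimes R$ for all $i$. Then $X\in S_j\otimes R$ in the first two cases, and $X=D_f$ for some $f\in\Lambda^{j+2}_R$ in the third.
\end{lemma}

\begin{proof}
An element of $\Lambda^j_R$ killed by all the $\partial_i$ is zero. Since $\partial_i\dv X=-\dv[\partial_i,X]$, this settles the first two cases.

In type $H$, a homogeneous derivation $\sum P_a\partial^a$ is of the form $D_f$ if and only if $\partial_aP_b+\partial_bP_a=0$ for all $a,b$. Indeed, these equations say that $P_a$ does not involve $\xi_a$, and that the condition $\partial_af=P_a$ prescribes the same coefficient of $\xi^I$ for every $a\in I$. Now write $X=\sum P_a\partial^a$ and apply the criterion to $[\partial_i,X]=\sum(\partial_iP_a)\partial^a$. It shows that all the $\partial_i$ kill $\partial_aP_b+\partial_bP_a\in\Lambda_R^j$, which therefore vanishes.
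\end{proof}

\section{Integral structures}

\subsection{The standard supergroups}

The group scheme $\Aut(\Lambda)$ of parity-preserving algebra automorphisms is $\GL_n\ltimes N_2$. Here $N_j$, for even $j\ge2$, consists of the $u$ with $u(\xi_i)\equiv\xi_i$ modulo $\Lambda^{>j}$. Taking leading terms identifies $N_j/N_{j+2}$ with $W_j$. If $u\in N_j$ has leading term $X$ and $Y\in W_m$, then $uYu^{-1}\equiv Y+[X,Y]$ modulo $W_{>j+m}$.

Fix a basis of $\fu$, ordered by increasing degree. In type $W$ it consists of monomials $\xi^I\partial_i$, in types $S$ and $\tS$ of elements \eqref{Sbasis}, and in type $H$ of the $D_{\xi^I}$. Each basis element $X$ satisfies $X^2=0$ and $X(f)X(f')=0$ for all $f,f'$, because every monomial that appears repeats a variable. For $D_{\xi^I}$ this uses $2|I|-3>|I|$. Hence $x_X(t)=1+tX$ defines a homomorphism $\Ga\to N_2$.

\begin{lemma}\label{U}
The ordered product $(t_X)\mapsto\prod_Xx_X(t_X)$ identifies an affine space over $\Z$ with a closed subgroup $U\subset N_2$, which is normalized by $L$. The subgroups $U_j=U\cap N_j$ satisfy $U_j/U_{j+2}\cong\fg_j$. The group $\Gad=L\ltimes U$ is an integration of $\fg$.
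\end{lemma}

\begin{proof}
Write $W_j=\fg_j\oplus C_j$, and send $Y\in C_j$ to the automorphism $\xi_i\mapsto\xi_i+Y\xi_i$. Insert this factor in the ordered product after the factors of degree $j$. By successive comparison of leading terms, we obtain an isomorphism of schemes $\prod_j(\fg_j\times C_j)\to N_2$. So the map in the statement is a closed immersion, and its image $U$ has the asserted filtration.

The scheme $U_\Q$ lies in $\exp(\fu_\Q)$ and has the same dimension, so the two coincide. Since $U$ is flat over $\Z$, it is the schematic closure of $U_\Q$. Thus it is a subgroup normalized by $L$.

In types $W$, $S$, $\tS$ the group $\Gad$ acts by conjugation on the direct summand $\fg$ of $W(n)$. In type $H$ it acts on $\Lambda$ by Poisson automorphisms preserving $\Lambda^{<n}$, and hence acts on $\fg$. These assertions, and the identities defining an integration, hold over $\Q$. They hold over $\Z$ by flatness.
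\end{proof}

The map $\Gad\to\Aut(\fg)$ is a closed immersion. In types $W$, $S$, $\tS$ this is part of Proposition \ref{stab} below. In type $H$, the coefficients of the $g(\xi_i)$ generate $\cO(\Gad)$, and the nonzero ones are matrix coefficients of $\fg$. The supergroup attached to $\Gad$ is the one constructed in \cite{ga1}, from the same one-parameter subgroups.

\begin{definition}
Let $\cD(\fg)$ be the set of positive integers in type $W$, the set $\{1\}$ in types $S$ and $\tS$, and the set $\{1,2\}$ in type $H$. An \emph{admissible degree} over $k$ is a locally constant function $d\colon\Spec k\to\cD(\fg)$ whose value at each point is nonzero in the residue field.

For $d\in\cD(\fg)$ define an \'etale covering $L^{(d)}\to L$ of degree $d$ over $\Z[1/d]$, as follows. Put $L^{(1)}=L$. In type $W$ put $L^{(d)}=\{(g,t)\in\GL_n\times\Gm:\det g=t^d\}\cong\SL_n\rtimes\Gm$. In type $H$ put $L^{(2)}=\mathrm{Spin}(q)$. Then $G^{(d)}=L^{(d)}\ltimes U$ is an integration of $\fg_{\Z[1/d]}$. For an admissible degree $d$ over $k$, base change gives an integration $G^{(d)}_k$ of $\fg_k$. We denote its supergroup by $\bG^{(d)}_k$.
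\end{definition}

\subsection{The automorphism group scheme}

In type $H$ with $n$ even, let $Z=\{1+tD_\theta\}\cong\Ga$. This subgroup of $N_{n-2}$ is central in $N_2$, commutes with $L$, and meets $U$ trivially. In all other cases let $Z=1$. Over $k_0$ put
\[
\widehat U=U\times Z,\qquad\widehat G=\widehat L\ltimes\widehat U,\qquad
\widehat L=\GL_n,\ \GL_n,\ \SL_n,\ \GO(q)\quad\text{in types } W,\ S,\ \tS,\ H.
\]
Here $\GO(q)$ is the group of similitudes. The group $\widehat G$ is smooth over $k_0$. It normalizes $\fg\subset W(n)$, as one sees over $\Q$.

\begin{proposition}\label{stab}
Conjugation identifies $\widehat G$ with the stabilizer of $\fq$ in $\Aut(\fg)_{k_0}$.
\end{proposition}

\begin{proof}
Let $R$ be a $k_0$-algebra and let $\alpha$ be an automorphism of $\fg_R$ preserving $\fq_R$.

\emph{Step 1.} We show that $\alpha$ is conjugation by a unique $g\in\Aut(\Lambda)(R)$. The argument is Blattner's, by coinduced modules \cite{bl}. Let $\cU$ be the enveloping superalgebra of $\fg_R$ and $\varepsilon\colon\Lambda_R\to R$ the augmentation. Consider the pairing
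\[
\cU/\fq\cU\times\Lambda_R\longrightarrow R,\qquad (w,f)\mapsto\varepsilon(wf).
\]
The first module is spanned by the ordered monomials $y^I$. The number $\varepsilon(y^I\xi^J)$ is $0$ if $|I|<|J|$, and is $\pm\delta_{IJ}$ if $|I|=|J|$. So the pairing is perfect, and the rule $\varepsilon(\alpha(w)\,g(f))=\varepsilon(wf)$ defines an even linear automorphism $g$ of $\Lambda_R$.

Replacing $w$ by $wX$ gives $gX=\alpha(X)g$ for $X\in\fg_R$. By the Leibniz rule the product of $\Lambda_R$ is dual to the coproduct of $\cU$, which $\alpha$ respects. Hence $g$ is multiplicative. Conversely, any algebra automorphism inducing $\alpha$ preserves $\varepsilon$ and so obeys the same rule. This proves uniqueness.

\emph{Step 2.} We show that $g\in\widehat G(R)$. In type $W$ there is nothing to prove. Otherwise write $g=lu$ with $l\in\GL_n(R)$ and $u\in N_2(R)$. Then $l$ normalizes $\fg_0\otimes R$. In type $H$ the algebra generated by $\fg_0$ is $\mathrm{End}(V)$, by Burnside's theorem on each fibre. So the invariant bilinear forms are the multiples of $B$, and $l\in\GO(q)(R)$.

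Thus in types $S$ and $H$ the element $u$ normalizes $\fg_R$. In type $\tS$ it carries $\fg_R$ to the span of $\fq_R$ and the $(1-t\theta)\partial_i$, where $t=(\det l)^{-1}$. Suppose that $u\in N_j(R)$, with $j\le n-1$, and let $X$ be its leading term. The component of degree $j-1$ of $uy_iu^{-1}$ shows that $[X,\partial_i]\in\fg_{j-1}\otimes R$. By Lemma \ref{prolong}, $X$ is the leading term of some $u'\in\widehat U(R)\cap N_j(R)$. Replace $u$ by $uu'^{-1}\in N_{j+2}(R)$ and repeat, until $u=1$. In type $\tS$ we then have $(t-1)\theta\partial_i\in\fq_R$, so $t=1$.
\end{proof}

\begin{proposition}\label{open}
If $\fg\ne H(4)$, then $\widehat G$ is open in $\Aut(\fg)_{k_0}$. If $\fg_2\ne0$, that is, if $\fg\neq W(2),S(3),H(4)$, then $\widehat G=\Aut(\fg)_{k_0}$.
\end{proposition}

\begin{proof}
We first work over an algebraically closed field, and show that every even derivation of $\fg$ preserves $\fq$. Since $\fg_\zero\subset\fq$, such a derivation induces a $\fg_\zero$-linear map $\phi\colon\fq_\uno\to\fg/\fq=V^*$. We claim that all such maps vanish.

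Consider types $W$, $S$, $\tS$. If some $E_{cb}\in\fg_0$ commutes with $x$, then $\phi(x)$ has no $\partial_c$-component. Take $x=\xi^I\partial_i\in\fq_\uno$ with $i\notin I$. It commutes with $E_{ci}$ for all $c\ne i$, so $\phi(x)$ is a multiple of $\partial_i$. For $b\in I$, the element $E_{bb}-E_{ii}$ acts by $2$ on $x$ and by $1$ on $\partial_i$. Hence $\phi(x)=0$ in every characteristic. By \eqref{Sbasis} this settles types $S$ and $\tS$. In type $W$ there remain the elements $x=\xi^JE_{aa}$ with $a\notin J$. They commute with $E_{cc}$ for $c\notin J$ and with $E_{ca}$ for $c\in J$, so again $\phi(x)=0$.

In type $H$, take $e_I$ with $|I|$ odd and $3\le|I|\le n-1$. It commutes with $e_ae_b$ whenever $a,b$ both lie in $I$ or both lie outside $I$. In that case the $a$-th and $b$-th coordinates of $\phi(e_I)$ vanish. So $\phi(e_I)=0$ unless $|I|=n-1$. In the remaining case $n\ge6$. Let $c$ be the index outside $I$, and write $I=J\sqcup J'$ with $|J|=3$. Then
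\[
e_I=\pm\{e_Je_c,\,e_ce_{J'}\}\in[\fu,\fq_\uno],
\]
and $\phi(e_I)=0$ because $\fu$ kills $\fg/\fq$. The claim is proved.

By Proposition \ref{stab}, on each geometric fibre the smooth subgroup $\widehat G$ has the same Lie algebra as $\Aut(\fg)$. So it is open in that fibre. By (F1) the monomorphism $\widehat G\to\Aut(\fg)_{k_0}$ is flat, hence an open immersion.

Now let $\fg_2\ne0$. It remains to see that an automorphism $\alpha$ over an algebraically closed field preserves $\fq$. The ideal $\alpha(\fu)$ of $\fg_\zero$ acts nilpotently on $\fg$, hence trivially on the simple module $\fg/\fq$. So $\alpha(\fu)=\fu$, and $\alpha$ preserves
\[
\{x\in\fg_\uno:[x,[\fg_\uno,\fu]]\subset\fu\}.
\]
This $\fg_\zero$-submodule contains $\fq_\uno$. It is proper, since for $0\ne X\in\fg_2$ some $[\partial_a,[\partial_b,X]]$ is nonzero. As $\fg/\fq$ is simple, it equals $\fq_\uno$.
\end{proof}

\section{The uniqueness theorem}

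\subsection{\'Etale coverings}

In this subsection $\fg=H(4)$ is allowed. The next proof uses an equivariant form of Serre's description of the isogenies of vector groups \cite[\S8]{se2}.

\begin{lemma}\label{field}
Let $\kappa$ be an algebraically closed field, of characteristic $\ne2$ in type $H$. Let $G$ be a smooth connected group and $\pi\colon G\to\Gad_\kappa$ an \'etale homomorphism. Then $G\cong G^{(d)}_\kappa$ over $\Gad_\kappa$, for an admissible degree $d$.
\end{lemma}

\begin{proof}
First note that $\fg_j\otimes\kappa$, for even $j\ge2$, has no nonzero $L$-invariant linear form. In type $H$ this follows from \eqref{coinv}. In the other types the scalar subgroup $\mu_n\subset L$ acts by its $j$-th power, and $0<j<n$.

The kernel $K$ of $\pi$ is finite and central. Let $U'_j=\pi^{-1}(U_j)^0$, a normal unipotent subgroup of $G$. We prove by descending induction that $U'_j\to U_j$ is an isomorphism. In characteristic zero this is clear, so let the characteristic be $p>0$. Assume the claim for $j+2$. Then
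\[
M'=U'_j/U'_{j+2}\longrightarrow M=U_j/U_{j+2}=\fg_j\otimes\kappa
\]
is a $G$-equivariant \'etale isogeny. Its kernel $K'\cong K\cap U'_j$ is fixed pointwise by $G$. Commutators and $p$-th powers in $M'$ lie in $K'$, so they are trivial by connectedness. Hence $M'$ is a vector group.

Suppose that $K'\ne0$. Choose a nonzero homomorphism $K'\to\F_p$ and extend it to a homomorphism $y\colon M'\to\Ga$. This is possible because $p$-polynomials interpolate every additive function on a finite subgroup. Then $f=y^p-y$ kills $K'$, so it is an additive function on $M$. Thus $f=\sum_i\ell_i^{p^i}$ with $\ell_i$ linear. Adding to $y$ an additive function $h$ on $M$ changes $f$ by $h^p-h$. We may therefore assume that $f$ is linear.

For $g\in G(\kappa)$, the function $h=y\circ g-y$ kills $K'$ and so is an additive function on $M$. It satisfies $h^p-h=f\circ g-f$. The right side is linear, which forces $h=0$. So $f$ is $L$-invariant, and $f=0$. But then $y^p=y$ on the connected group $M'$, so $y=0$, a contradiction.

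Consequently $G=\pi^{-1}(L)\ltimes U'_2$ with $U'_2\cong U$, and $\pi^{-1}(L)$ is connected. The quotient of the cocharacter lattice of $L$ by the coroots is $\Z$ for $\GL_n$, zero for $\SL_n$, and $\Z/2$ for $\SO(q)$. So (F4) gives $\pi^{-1}(L)\cong L^{(d)}$.
\end{proof}

\begin{proposition}\label{ring}
Let $k$ be any ring, without $2$-torsion in type $H$. Let $G$ be a smooth connected group and $\pi\colon G\to\Gad_k$ an \'etale homomorphism. Then there are a unique admissible degree $d$ and a unique isomorphism $G\cong G^{(d)}_k$ over $\Gad_k$.
\end{proposition}

\begin{proof}
Let $T\cong\Gm^m$ be a split maximal torus of $L$. For $s\in\Spec k$, let $d(s)$ be the order of the geometric fibre of $\ker\pi$. Let $e(s)$ be the degree of the \'etale isogeny of tori $\pi^{-1}(T)^0_{\bar s}\to T_{\bar s}$; it is prime to the residue characteristic. For all $s'$ near $s$ we have
\begin{equation}\label{semi}
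d(s')\ge d(s),\qquad e(s')\mid e(s).
\end{equation}
The first relation holds because $\ker\pi$ is \'etale and separated. For the second we use (F3). Over an \'etale neighbourhood of $s$ there is a homomorphism $\tau\colon\Gm^m\to\pi^{-1}(T)$ which, at a point above $s$, is an isomorphism onto the identity component of the fibre. Near that point $\pi\tau$ is given by a constant integer matrix of determinant $\pm e(s)$. On the fibre at $s'$ it factors through an isogeny of degree $e(s')$.

Call $s$ \emph{regular} unless $\fg$ has type $H$ and $s$ has residue characteristic $2$. At regular points Lemma \ref{field} gives $d(s)=e(s)\in\cD(\fg)$. By \eqref{semi}, $d$ is locally constant on the open set of regular points. If $s$ is not regular then $e(s)$ is odd, so $d=1$ at the regular points of some open neighbourhood $\Omega$ of $s$. Regular points are dense, because $k$ has no $2$-torsion. So the first relation in \eqref{semi} gives $d=1$ on all of $\Omega$. Hence $d$ is an admissible degree, and every geometric fibre of $G$ is isomorphic over $\Gad$ to that of $G^{(d)}_k$.

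Let $P=G\times_{\Gad_k}G^{(d)}_k$, a smooth group. Each geometric fibre of $P^0$ is the graph of such an isomorphism. So the two projections of $P^0$ are \'etale and are isomorphisms on geometric fibres. They are therefore isomorphisms, and $G\cong G^{(d)}_k$.

Finally, two isomorphisms over $\Gad_k$ differ by a morphism from $G$ to the kernel of $G^{(d)}_k\to\Gad_k$, which is \'etale and separated. This morphism is trivial on an open and closed subscheme containing the unit section, hence on $G$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{proposition}\label{factor}
Let $\fg\ne H(4)$, and let $k$ be any ring, without $2$-torsion in type $H$. For every integration $(G,\rho)$ of $\fg_k$, the map $\rho$ factors through an \'etale homomorphism $G\to\Gad_k$.
\end{proposition}

\begin{proof}
It suffices to prove that $\rho$ factors through $\Gad_k$, since the resulting map is the identity on Lie algebras. Assume first that $k$ is a $k_0$-algebra. The fibres of $G$ are connected, so $\rho$ factors through $\widehat G$ by Proposition \ref{open}. In types $W$ and $\tS$ we have $\widehat G=\Gad$, and we are done.

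In type $S$, $\Gad$ is the kernel of $\det\colon\widehat G\to\Gm$. Let $G_\kappa$ be a geometric fibre. If it had a nontrivial character, then dividing by the reduced identity component of the kernel would give a character with nonzero differential. But the differential of a character kills $\mathfrak{sl}_n=[\mathfrak{sl}_n,\mathfrak{sl}_n]$. It also kills $\fu$, whose elements are nilpotent in $\Lie(G_\kappa)$: they act nilpotently on $\fg$, and $d\rho$ is injective and respects Jordan decompositions. So $\det\circ\rho$ is trivial on $G_\kappa$, and $G_\kappa\cong\Gad_\kappa$ by Lemma \ref{field}. This group is perfect, because $\SL_n$ is perfect and its diagonal torus acts on each $x_X$ by a nontrivial character. By Lemma \ref{perfect}, $\det\circ\rho$ is trivial over $k$.

In type $H$, the Lie algebra of each geometric fibre is perfect by \eqref{coinv}. So the fibre is perfect, since the Lie algebra of its abelianization is an abelian quotient of $\fg_\zero$. By Lemma \ref{perfect}, the determinant and the multiplier of $\GO(q)$ are trivial on $G$. Thus $\rho$ factors through $\Gad\times Z$. By the same lemma its projection to $Z$ is trivial.

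It remains to treat type $H$ when $2$ is not invertible. By the case just proved, the ideal of $\Gad$ in $\cO(\Aut\fg)$ pulls back to zero in $\cO(G)[1/2]$. Since $G$ is flat, $\cO(G)$ has no $2$-torsion. So the ideal pulls back to zero in $\cO(G)$.
\end{proof}

A \emph{$k$-form} of $\fg$ is a Lie superalgebra $\ff$ such that $\ff_{k'}\cong\fg_{k'}$ for some faithfully flat $k$-algebra $k'$. We can now prove the main result.

\begin{theorem}\label{main}
Let $\fg$ be $W(n)$ with $n\ge2$, $S(n)$ with $n\ge3$, $\tS(n)$ with $n\ge4$ even, or $H(n)$ with $n\ge5$. Let $k$ be any commutative ring, without $2$-torsion in the last case, and let $\ff$ be a $k$-form of $\fg$. Consider the smooth connected $k$-supergroups $\bG$ with $\Lie(\bG)\cong\ff$.
\begin{itemize}
\item[(a)] The kernel of the action of $\bG_{ev}$ on $\Lie(\bG)$ is finite \'etale, and its order $d(\bG)$ is an admissible degree.
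\item[(b)] Every admissible degree occurs.
\item[(c)] If $d(\bG)=d(\bG')$, every isomorphism $\Lie(\bG)\to\Lie(\bG')$ is the differential of a unique isomorphism $\bG\to\bG'$.
\end{itemize}
In particular, the smooth connected supergroups with Lie superalgebra $\fg_k$ are exactly the $\bG^{(d)}_k$.
\end{theorem}

\begin{proof}
By Theorem \ref{HC} we must show two things. First, for every integration of $\ff$ the kernel of $\rho$ is finite \'etale, of admissible order. Second, each admissible degree is attained by exactly one integration, up to a unique isomorphism. For $\ff=\fg_k$ both follow from Propositions \ref{factor} and \ref{ring}.

In general choose $k'$ as above. The rings $k'$, $k'\otimes_kk'$ and $k'\otimes_kk'\otimes_kk'$ are flat over $k$, so they have no $2$-torsion if $k$ has none. Over each of them $\ff$ is split, and the theorem holds. Being finite \'etale descends, which gives (a). Two integrations of $\ff$ of equal degree are uniquely isomorphic over $k'$. The isomorphism descends by uniqueness over $k'\otimes_kk'$, which gives (c).

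For (b), view $G^{(d)}_{k'}$ as an integration of $\ff_{k'}$. Its two pull-backs to $k'\otimes_kk'$ have the same degree, so they are uniquely isomorphic. The cocycle condition holds by uniqueness. Descent of affine schemes is effective and preserves smoothness and geometric connectedness of fibres. So we obtain an integration of $\ff$ of degree $d$.
\end{proof}

For example, over $\Z$ there is exactly one smooth connected supergroup with Lie superalgebra $\fg$.

\subsection{Twisted forms}

\begin{corollary}
Let $\fg_2\ne0$, and assume $1/2\in k$ in type $H$. Up to isomorphism, the smooth connected $k$-supergroups whose Lie superalgebra is a form of $\fg$ correspond bijectively to the pairs formed by an admissible degree and the isomorphism class of
\begin{itemize}
\item[--] a projective $k$-module of rank $n$, in types $W$ and $S$;
\item[--] a projective $k$-module of rank $n$ with a trivialization of its determinant, in type $\tS$;
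\item[--] a $\GO(q)$-torsor over $k$, in type $H$.
\end{itemize}
In particular, over a local ring or a principal ideal domain, every such supergroup of type $W$, $S$ or $\tS$ is isomorphic to some $\bG^{(d)}_k$.
\end{corollary}

\begin{proof}
By Proposition \ref{open}, the forms of $\fg$ are classified by $H^1(k,\widehat G)$. The map $H^1(k,\widehat G)\to H^1(k,\widehat L)$ has a section. Each of its fibres is a quotient of $H^1$ of the twist of $\widehat U$ by an $\widehat L$-torsor. Such a twist is an iterated extension of vector bundles, so its $H^1$ over an affine base is trivial. Thus the forms are classified by $H^1(k,\widehat L)$, and Theorem \ref{main} concludes the proof.
\end{proof}

\section{Rings with $2$-torsion}

In this section $\fg=H(n)$ with $n\ge5$. We show that the hypothesis of Theorem \ref{main} fails to be removable over every ring that it excludes.

We use the coordinates $t_X$ of Lemma \ref{U}, so that $\cO(\Gad)=\cO(L)[t_X]$. Let $\psi$ be the sum of the $t_X$ for $X=\pm D_{\xi_i\xi_{r+i}\xi_j\xi_{r+j}}$, $1\le i<j\le r$. Modulo $2$ the form $B$ is alternating. So its Pfaffian
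\[
v_1v_2v_3v_4\longmapsto\mathrm{Pf}\big(B(v_a,v_b)\big)
\]
is an $L$-invariant linear form on $U/U_4=\Lambda^4$ over $\F_2$, and this form is the reduction of $\psi$. Hence $\psi$ is a homomorphism $\Gad\to\Ga$ modulo $2$. It follows that if $a\in k$ satisfies $2a=0$, then $a\psi^{2^s}\colon\Gad_k\to\Ga$ is a homomorphism. For $s\ge1$ its differential is zero.

\begin{theorem}\label{sharp}
Let $\fg=H(n)$ with $n\ge5$, and let $k$ have nonzero $2$-torsion. Then some smooth connected supergroup with Lie superalgebra $\fg_k$ is isomorphic to no $\bG^{(d)}_k$. Over a field of characteristic $2$ there are infinitely many such supergroups, pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Let $k$ first be a field of characteristic $2$. For $m\ge1$ consider the subgroup of $\Gad\times\Ga$ defined by $\psi(g)=y^{2^m}+y$. As a scheme it is the product of $L$ with an affine space, because $\psi$ is a linear coordinate on $U$. So it is smooth and connected. It is \'etale over $\Gad$, hence an integration of $\fg_k$, and the kernel of its action has order $2^m$. This proves the last claim.

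In general choose $a\ne0$ with $2a=0$.

\emph{Case 1: $a$ is not nilpotent.} The map $z\mapsto z+az^2$ is an \'etale endomorphism of $\Ga$ over $k$. Hence
\[
G=\{(g,z)\in\Gad_k\times\Ga:\ z+az^2=a\psi(g)^2\}
\]
is an affine group, \'etale over $\Gad_k$. At a point where $a$ vanishes, its fibre is $\Gad$. At any other point the residue characteristic is $2$, and the substitution $y=z+\psi(g)$ turns the equation into $\psi(g)=y+ay^2$. That fibre is connected, as above, and the kernel of its action has order $2$. So $G$ is an integration of $\fg_k$. Points of the second kind exist, and every admissible degree equals $1$ there. This settles the case.

\emph{Case 2: $a$ is nilpotent.} Replacing $a$ by a power, we may assume $a^2=0$. Let $\delta$ be the endomorphism $\{\theta,\cdot\}$ of $\fg$ if $n$ is even, and the projection onto $\fg_\uno$ if $n$ is odd. Let $R$ be a $k$-algebra and $t\in aR$. Then $1+t\delta$ is an automorphism of $\fg_R$. For $n$ even it is induced by $1+tD_\theta\in Z(R)$. For $n$ odd it is induced by the scalar matrix $1+t$, which has square $1$. It is trivial on $\fg_\zero$, it commutes with $\Gad$, and $t\mapsto1+t\delta$ is a homomorphism. Writing $\rho$ for the standard action, we have
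\begin{equation}\label{indep}
\rho(g)=\rho(g')(1+t\delta)\ \Longrightarrow\ t=0,\ \ g=g'.
\end{equation}
For $n$ even this holds because $Z\cap\Gad=1$. For $n$ odd it holds because the scalar $1+t$ has determinant $1+t$ on $V$, while $L\subset\SL_n$.

For $s\ge1$, the formula
\[
\rho_s(g)=\rho(g)\big(1+a\psi(g)^{2^s}\delta\big)
\]
therefore defines an integration $(\Gad_k,\rho_s)$ of $\fg_k$, and $\rho_s$ is injective by \eqref{indep}. Suppose that its supergroup is isomorphic to some $\bG^{(d)}_k$. Then $d=1$, and the image of $\rho_s$ is conjugate to that of $\rho$ by an element of $\GL(\fg)(k)$.

The closed subgroup $\rho(\Gad)$ of $\GL(\fg)$ is defined by polynomials in the matrix entries of degree at most some $m_1$. Conjugation is a linear change of variables, so the same is true of the image of $\rho_s$. Let $m_2$ bound the degree in the $t_X$ of the entries of $\rho$, and take $2^s>m_1m_2$. Let $P$ be a polynomial of degree at most $m_1$ with $P\circ\rho_s=0$. As a polynomial in the $t_X$, the function $P\circ\rho$ has degree less than $2^s$. On the other hand $P\circ\rho_s-P\circ\rho$ is divisible by $\psi^{2^s}$, so it has no term of degree less than $2^s$. Hence $P\circ\rho=0$.

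It follows that the image of $\rho$ is contained in that of $\rho_s$. Choose $g\in U(k)$ with $\psi(g)=1$, and write $\rho(g)=\rho_s(g')$. Then \eqref{indep} gives $g'=g$ and $a=0$, a contradiction.
\end{proof}

\section{The case $H(4)$}

Let $\fg=H(4)$, so that $U=1$ and $\Gad=\SO(q)$. Over $\mathbb C$ this is $\mathfrak{psl}(2|2)$, which has a well-known group $\SL_2$ of outer automorphisms \cite{se,gp}. This group acts already over $\Z$. Identify $\fg_\uno=\Lambda^1\oplus\Lambda^3$ with $V\otimes F$, where $F=\Z\eta_1\oplus\Z\eta_2$, by $v\otimes\eta_1=v$ and $v\otimes\eta_2=\{v,\theta\}$. Then
\begin{equation}\label{square}
(v\otimes\eta_1+w\otimes\eta_2)^{\langle2\rangle}=\{v,\{w,\theta\}\},
\end{equation}
and the right side is alternating in $v,w$. So $\SL(F)$ acts on $\fg$, trivially on $\fg_\zero$, and commutes with $\SO(q)$.

Over $\Z[1/2]$ let $\widetilde G=\mathrm{Spin}(q)=\SL_2\times\SL_2$, and let $\rho_0$ be its standard action on $\fg$. If $1/2\in k$ and $\sigma\colon\widetilde G_k\to\SL(F)_k$ is a homomorphism with zero differential, then $g\mapsto\rho_0(g)\sigma(g)$ makes $\widetilde G_k$ an integration of $\fg_k$.

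\begin{lemma}\label{sigma}
Let $1/2\in k$ and let $(G,\rho)$ be an integration of $\fg_k$. There are an \'etale surjective homomorphism $\pi\colon\widetilde G_k\to G$ and a homomorphism $\sigma$ as above with $\rho(\pi g)=\rho_0(g)\sigma(g)$. If $k$ has no nonzero direct factor of prime characteristic, then $\sigma$ is trivial.
\end{lemma}

\begin{proof}
The Killing form of $\fg_\zero=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is nondegenerate on every fibre, so all derivations are inner. As in Proposition \ref{open}, $\mathrm{PGL}_2\times\mathrm{PGL}_2$ is then open in $\Aut(\fg_\zero)$. The adjoint representation is thus an \'etale map $G\to\mathrm{PGL}_2\times\mathrm{PGL}_2$. Let $P$ be its fibre product with $\widetilde G_k$. By (F4), the \'etale map $P^0\to\widetilde G_k$ is an isomorphism on geometric fibres, hence an isomorphism. This yields $\pi$.

The automorphism $\rho(\pi g)\rho_0(g)^{-1}$ is trivial on $\fg_\zero$, so it commutes with $\fg_0$ on $V\otimes F$. Since $\fg_0$ generates $\mathrm{End}(V)$, it has the form $1\otimes\sigma(g)$. By \eqref{square}, $\det\sigma(g)=1$. Clearly $\sigma$ is a homomorphism with zero differential.

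Restrict $\sigma$ to one factor $\SL_2$. After decomposing $k$ into a finite product, the weights of the diagonal torus on $F$ are $\pm m$, for a constant $m\ge0$. If $m=0$, the kernel contains the torus and its commutators with the root subgroups, so the restriction is trivial.

Let $m>0$. Locally, in a basis of weight vectors, torus equivariance shows that the upper root subgroup acts by
\[
x\longmapsto\begin{pmatrix}1&cx^m\\0&1\end{pmatrix}.
\]
Here $c$ is a unit, because $\sigma$ is nontrivial on every fibre. Since $d\sigma=0$, we have $m>1$. Additivity gives $\binom mi=0$ for $0<i<m$. The greatest common divisor of these integers is $p$ if $m$ is a power of the prime $p$, and is $1$ otherwise. So $m=p^s$ with $s\ge1$, and $p=0$ in this direct factor of $k$.
\end{proof}

\begin{theorem}\label{H4}
Let $\fg=H(4)$.
\begin{itemize}
\item[(i)] Over an algebraically closed field of characteristic $p>2$, the isomorphism classes of smooth connected supergroups with Lie superalgebra $\fg$ are indexed by the pairs $(s,d)$ with $s\ge0$ and $d\in\{1,2\}$. All those with $d=2$ have even subgroup $\SL_2\times\SL_2$.
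\item[(ii)] Assertions (a), (b), (c) of Theorem \ref{main} hold for $\ff=\fg_k$ if and only if $k$ has no $2$-torsion and no nonzero direct factor of prime characteristic.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{sigma} and its proof. Either $\sigma$ is trivial, and we put $s=0$, or on one factor it is conjugate to the $s$-th power of the Frobenius map, with $s\ge1$. In the second case that factor maps onto $\SL(F)$, so the other factor acts trivially. An isometry of determinant $-1$ acts on $\fg$ and exchanges the factors, so we may assume that the first one acts.

Let $V_1,V_2$ be the standard modules of the two factors, and let $V_1^{[s]}$ denote the Frobenius twist. Then $\fg_\uno$ is $(V_1\otimes V_2)^{\oplus2}$ for $s=0$, and $V_1\otimes V_1^{[s]}\otimes V_2$ for $s\ge1$. The kernel of the action of $\widetilde G$ on $\fg$ has order $2$. It is generated by $(-1,-1)$ in the first case and by $(-1,1)$ in the second. So $G$ is either $\widetilde G$, with $d=2$, or its quotient by that kernel, with $d=1$. All these cases occur. They are distinguished by $d$ and by the largest value of a coroot on a weight of $\fg_\uno$, which is $1$ for $s=0$ and $p^s+1$ for $s\ge1$.

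(ii) Suppose that $k$ satisfies the condition. Then $k[1/2]$ has no nonzero direct factor of prime characteristic. Indeed, suppose that an idempotent $b/2^m$ is killed by an odd prime $p$. Then it equals $c^mb$, where $2c\equiv1\pmod p$, so it lies in $k$.

Let $(G,\rho)$ be an integration of $\fg_k$. By Lemma \ref{sigma}, $\rho$ factors through $\SO(q)$ over $k[1/2]$. As in the last step of Proposition \ref{factor}, it does so over $k$. Proposition \ref{ring} and Theorem \ref{HC} now give (a), (b), (c).

Conversely, suppose that $k$ has a nonzero direct factor of odd prime characteristic. On that factor, the trivial $\sigma$ and the Frobenius map give two supergroups of degree $2$, which are not isomorphic by (i). So (c) fails.

Suppose finally that $2a=0$ for some $a\ne0$, and put $q'=q+ax_1^2$. This quadratic form has the same unimodular polar form $B$ as $q$. So $\SO(q')$ is smooth connected, with Lie algebra $\{X:B(Xv,v)=0\text{ for all }v\}=\fg_0\otimes k$. It preserves $B$ and $\theta$, so by \eqref{square} it acts on $\fg_k$. It is thus an integration of degree $1$. The diagonal torus of $\SO(q)$ does not preserve $q'$, so the two subgroups of $\GL(V)_k$ differ. Hence the identity of $\fg_k$ does not lift to an isomorphism of the two supergroups, and (c) fails again.
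\end{proof}

\end{document}
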